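# Integral tests for the return probabilities of Sinai's walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n=P_\omega(X_{2n}=0)$ be the quenched return probability of Sinai's walk. Gantert, Kochler and Pène proved that $\sum n^{-\vartheta}p_n=\infty$ for $\vartheta<1$ and that $\sum p_n^\alpha=\infty$ for $\alpha>0$. We give a necessary and sufficient condition for divergence that covers all nonnegative weights, all positive powers and any number of independent environments. Finite variance replaces uniform ellipticity. The same condition characterizes the deterministic sets of times along which several walkers return to the origin together infinitely often. We also determine both almost sure envelopes of $p_n$ by integral tests. In particular, under a moment of order greater than 2,
$$\liminf_{n\to\infty}\frac{\log p_n}{\log n\,\log\log\log n}=-\frac12\quad\text{a.s.}$$

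## 1. Introduction

Let $\omega=(\omega_x)_{x\in\mathbb Z}$ be i.i.d. with values in $(0,1)$ and law $\mathsf P$. Given $\omega$, the chain $X$ jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Its law from $x$ is $P^x_\omega$, and $P_\omega=P^0_\omega$. Put $\rho_x=(1-\omega_x)/\omega_x$ and $p_n=P_\omega(X_{2n}=0)$. Our standing assumption is
$$\mathsf E\log\rho_0=0,\qquad 0<\sigma^2:=\mathsf E(\log\rho_0)^2<\infty. \tag{H}$$
We also consider independent environments $\omega^{(1)},\dots,\omega^{(d)}$ satisfying (H), possibly with different laws. Their return probabilities are $p^{(1)}_n,\dots,p^{(d)}_n$. We write $\log_m$ for the $m$-fold iterated logarithm.

### Known results

The following results on the walk assume uniform ellipticity, that is, $\varepsilon\le\omega_0\le1-\varepsilon$ or its continuous-time analogue.

* Gantert, Kochler and Pène [GKP] proved that almost surely
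$$\sum_n n^{-\vartheta}p_n=\infty\ \ (\vartheta<1),\qquad \sum_n p_n^\alpha=\infty\ \ (\alpha>0),\qquad \sum_n\prod_{j\le d}p_n^{(j)}=\infty .$$
The last statement is also in [Z]. They expected that $\limsup(-\log p_n)/\log n=\infty$.
* Devulder, Gantert and Pène [DGP] proved that almost surely $p_n=O(\exp(-(\log n)^{1-\eta}))$ for every $\eta\in(0,1)$. Hence $\sum p_n/n<\infty$. They showed that a product of Sinai walks and $m$ simple random walks is recurrent exactly when $m\le1$, whatever the number of environments.
* Comets and Popov [CP] proved, in continuous time, that $-\log p_t/\log t$ converges in law. The limit has density $((e^2-1)z-2)e^{-2z}$ for $z\ge1$.
* Hu and Shi [HS] gave integral tests for the upper and lower classes of the local time at a fixed site.
* Devulder [D] proved the annealed asymptotics $\mathsf Ep_n\sim\sigma^2/(\log n)^2$. See [CW] for annealed bounds for Brox's diffusion.

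The bounds of [GKP] and [DGP] place the upper envelope of $p_n$ between $n^{-\varepsilon}$ and $\exp(-(\log n)^{1-\eta})$. I know of no determination of the lower envelope.

### New results

For a nondecreasing function $\varphi:[1,\infty)\to[0,\infty)$, set
$$J_d(\varphi)=\sum_{k\ge1}\min\big\{1,\;2^{-k}\varphi(e^{2^k})\big\}^{2d}.$$
By monotonicity, this series converges if and only if $\int^\infty\min\{1,\varphi(t)/\log t\}^{2d}\frac{dt}{t\log t}$ does.

**Theorem 1 (arbitrary weights).** Assume (H). Let $\alpha_1,\dots,\alpha_d>0$, let $(w_n)$ be any deterministic nonnegative sequence, and put $W(t)=\sum_{1\le n\le t}w_n$. Then
$$\sum_{n\ge1}w_n\prod_{j=1}^d\big(p_n^{(j)}\big)^{\alpha_j}$$
is almost surely infinite if $J_d(\log^+W)=\infty$, and almost surely finite otherwise.

**Theorem 2 (arbitrary sets of times).** Assume (H). Start finitely many walkers at $0$, at least one in each of the $d$ environments, moving independently given the environments. Let $\Lambda\subset\mathbb N$ be deterministic and put $W(t)=|\Lambda\cap[1,t]|$. For almost all environments, the quenched probability of
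$$\{\text{all walkers are at }0\text{ at time }2n\text{ for infinitely many }n\in\Lambda\}$$
is $1$ if $J_d(\log^+W)=\infty$, and $0$ otherwise.

**Theorem 3 (the two envelopes).** Assume (H).

(a) Let $\varphi\ge0$ be nondecreasing. The event $\{\min_{j\le d}p_n^{(j)}\ge e^{-\varphi(n)}\text{ i.o.}\}$ has probability $1$ if $J_d(\varphi)=\infty$, and $0$ otherwise.

(b) Assume also that $\mathsf E|\log\rho_0|^q<\infty$ for some $q>2$. Let $\psi\ge1$ be nondecreasing. The event $\{p_n\le n^{-\psi(n)}\text{ i.o.}\}$ has probability $1$ if
$$I(\psi):=\int_{e^e}^\infty\psi(t)^2e^{-2\psi(t)}\frac{dt}{t\log t}=\infty,$$
and probability $0$ otherwise.

Theorem 1 contains the three statements of [GKP] and the convergence statement of [DGP]. It needs no regularity of the weights, and the powers $\alpha_j$ do not enter the criterion. In Theorem 2, only the counting function of $\Lambda$ matters.

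Since $\sum_{m\le n}p_m$ is the quenched mean of a local time, the threshold for $d=1$ should be regarded as the counterpart of the upper-class test of [HS]. To my knowledge, the criterion for arbitrary weights and arbitrary $d$, Theorem 2, and Theorem 3(b) are new even under uniform ellipticity.

**The critical weights.** Let $\gamma>0$ and $g(t)=\log t/(\log_2t)^\gamma$. If $w_n=n^{-1}e^{(1+o(1))g(n)}$, then $\log W\sim g$. So the series in Theorem 1 diverges if and only if $\gamma\le1/(2d)$.

**Recurrence of products.** Let $Y$ be any countable Markov chain started at a state $o$, independent of the walkers and environments of Theorem 2. Theorem 1 with $w_n=P(Y_{2n}=o)$ decides whether $(0,\dots,0,o)$ is recurrent for the product chain.

For example, let $Y$ be a symmetric, irreducible, aperiodic random walk on $\mathbb Z$ with $P(|Y_1|>x)\sim x^{-1}e^{-g(x)}$. Gnedenko's local limit theorem gives $w_n=n^{-1}e^{(1+o(1))g(n)}$. For $\gamma=1/2$, the product of $Y$ with two Sinai walks is therefore recurrent if they share an environment, and transient if their environments are independent. By [DGP], this cannot happen with simple random walk factors.

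**The lower envelope.** By Theorem 3(b), almost surely
$$p_n\le n^{-\frac12\log_3n-\beta\log_4n}\ \text{ infinitely often}\quad\Longleftrightarrow\quad\beta\le\tfrac32 .$$
This gives the limit in the abstract, and a sharp form of the behaviour expected in [GKP].

We use the following consequence of the Kochen–Stone lemma [KS].

**(KS)** Suppose $\sum\mathsf P(F_k)=\infty$ and $\mathsf P(F_i\cap F_k)\le C\,\mathsf P(F_i)(\mathsf P(F_k)+\epsilon_{k-i})$ for $i<k$, where $\sum\epsilon_m<\infty$. Then $\mathsf P(F_k\text{ i.o.})>0$.

## 2. Estimates in a fixed environment

For $i\ge0$ put
$$S_i^+=\sum_{m=1}^i\log\rho_m,\qquad S_i^-=-\sum_{m=1}^i\log\rho_{-m},$$
$$c_i=\omega_0e^{-S_i^+},\qquad c_{-1-i}=(1-\omega_0)e^{-S_i^-}.$$
Then $X$ is the walk with conductance $c_i$ on the edge $\{i,i+1\}$. Its reversible measure $\mu(i)=c_{i-1}+c_i$ satisfies $\mu(0)=1$. For integers $x<y$ put
$$M(x,y)=\sum_{x\le i<y}c_i,\qquad R(x,y)=\sum_{x\le i<y}c_i^{-1}.$$
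If $\tau_z$ is the hitting time of $z$, then $P^z_\omega(\tau_y<\tau_x)=R(x,z)/R(x,y)$ for $x<z<y$.

The transition operator $P$ is a self-adjoint contraction of $\ell^2(\mu)$. Hence $p_n=\int s^{2n}\nu(ds)$, where the probability measure $\nu$ on $[-1,1]$ is the spectral measure of $\mathbf 1_0$. In particular, **$p_n$ is nonincreasing**.

For a measure $m$ on $\mathbb Z$, let $\|m\|^2=\sum_z m(z)^2/\mu(z)$. Reversibility gives
$$\|P^n(z,\cdot)\|^2=\frac{P^{2n}(z,z)}{\mu(z)}\le\frac1{\mu(z)},\qquad \|P^n(0,\cdot)\|^2=p_n. \tag{1}$$

Part (a) of the next lemma is the standard resistance–volume argument; see [BCK]. Part (b) combines Cauchy–Schwarz, as in [GKP], with Golosov's hitting estimate [G]. The leading constants in the two parts agree, which is needed for Theorem 2.

**Lemma 1.** Let $n\ge1$.

(a) If $x\le0\le y$ and $x<y$, then $p_n\le M(x,y)^{-1}+\sqrt{R(x,y)/n}$.

(b) If $x<x'\le0\le y'<y$, then
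$$p_n\ge\frac1{M(x,y)}\Big(1-\frac{nc_x}{\mu(x')}-\frac{nc_{y-1}}{\mu(y')}\Big)_+^2 .$$

*Proof.* (a) Let $f=(P^{2n}+P^{2n+1})\mathbf 1_0$, so that $f(0)=p_n$. We have $\sum_ic_i(f(i)+f(i+1))=\sum_z\mu(z)f(z)=2$. Hence some $z\in[x,y]$ has $f(z)\le1/M(x,y)$. Also
$$\sum_ic_i(f(i+1)-f(i))^2=\langle f,(1-P)f\rangle_\mu=\int s^{4n}(1-s^2)(1+s)\,\nu(ds)\le\frac2{2n+1}.$$
By Cauchy–Schwarz, $|f(0)-f(z)|^2\le R(x,y)/n$.

(b) Each edge of $[x,y]$ has exactly one endpoint with the parity of $n$. So the sites of $(x,y)$ with that parity have $\mu$-mass at most $M(x,y)$. By (1) and Cauchy–Schwarz,
$$p_n\ge P_\omega(x<X_n<y)^2/M(x,y).$$
Reversibility gives $P^m(y',y-1)\le\mu(y-1)/\mu(y')$, and therefore
$$P_\omega(\tau_y\le n)\le P_\omega^{y'}(\tau_y\le n)\le\sum_{m<n}P^m(y',y-1)\,\omega_{y-1}\le\frac{nc_{y-1}}{\mu(y')}.$$
The bound for $\tau_x$ is symmetric. ∎

For $x<0<y$, let $\hat P$ be the restriction of $P$ to the sites of $(x,y)$. Let $1-\lambda(x,y)$ be its largest eigenvalue.

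**Lemma 2.** Write $\lambda=\lambda(x,y)$ and $\tau=\tau_x\wedge\tau_y$. For $x<z<y$ let
$$\Gamma(z)=\mu(z)\frac{R(x,z)R(z,y)}{R(x,y)},\qquad h(z)=P_\omega(\tau_z<\tau).$$
Then, for $n\geq 1$:

(a) $\max_z\Gamma(z)\le1/\lambda\le\sum_z\Gamma(z)$;

(b) $p_n\ge(1-\lambda)^{2n}\big/\sum_{x<z<y}\mu(z)h(z)^{-2}$;

(c) $\sqrt{p_n}\le e^{-\lambda n}+\mu(x)^{-1/2}+\dfrac{R(x,0)}{R(0,y)}\,\mu(y)^{-1/2}$.

*Proof.* (a) The Green operator $(1-\hat P)^{-1}$ is positive definite on $\ell^2(\mu)$, with largest eigenvalue $1/\lambda$. Its diagonal entry at $z$ is $\mu(z)$ times the effective resistance from $z$ to $\{x,y\}$, which is $\Gamma(z)$. The largest eigenvalue lies between the largest diagonal entry and the trace.

(b) Let $\phi>0$ be the Perron eigenfunction of $\hat P$, with $\sum\mu\phi^2=1$, and set $\phi(x)=\phi(y)=0$. The spectral expansion gives
$$p_n\ge\hat P^{2n}(0,0)\ge(1-\lambda)^{2n}\phi(0)^2 .$$
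Since $\phi(X_{m\wedge\tau})$ is a supermartingale, $\phi(0)\ge h(z)\phi(z)$. Thus $1\le\phi(0)^2\sum_z\mu(z)h(z)^{-2}$.

(c) Decompose at time $\tau$:
$$P^n(0,\cdot)=\hat P^n(0,\cdot)+\sum_{m\le n}\sum_{z\in\{x,y\}}P_\omega(\tau=m,X_\tau=z)\,P^{n-m}(z,\cdot).$$
All eigenvalues of $\hat P$ have modulus at most $1-\lambda$, so $\|\hat P^n(0,\cdot)\|\le(1-\lambda)^n$. Now apply the triangle inequality, (1), and the bound $P_\omega(X_\tau=y)\le R(x,0)/R(0,y)$. ∎

## 3. Proofs of Theorems 1, 2 and 3(a)

### 3.1. Gambler's ruin

Let $S$ be a random walk from $0$ with centered increments $\xi_i$ of variance $\sigma^2\in(0,\infty)$. Let $\tau(a,L)$ be its exit time from $(-a,L)$, and let $E(a,L)=\{S_{\tau(a,L)}\ge L\}$. The following estimates are classical in nature. We include a proof that uses only finite variance.

**Lemma 3.** There are constants $a_0,C$ such that, for $a_0\le a\le L$,
$$\frac a{4L}\le\mathsf P(E(a,L))\le\frac{2a}L,\qquad \mathsf E\,\tau(a,L)\le CaL. \tag{2}$$
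If also $a'\ge a_0$ and $L'\ge L$, then
$$\mathsf P\big(E(a,L)\cap E(a',L')\big)\le8\,\frac aL\Big(\frac{a'}{L'}+\frac L{L'}\Big). \tag{3}$$

*Proof.* The ladder heights of $S$ have finite mean [F, XVIII.5]. By Wald's identity and the elementary renewal theorem, the position at the first entrance into $(-\infty,-a]$ has mean absolute value at most $2a$ for $a\ge a_0$. Write $\tau=\tau(a,L)$. Since $\mathsf ES_\tau=0$, for $a\ge a_0$ and every $L>0$ we get
$$\mathsf E[S_\tau;E(a,L)]=\mathsf E[-S_\tau;E(a,L)^c]\le2a. \tag{4}$$
This gives the upper bound $\mathsf P(E(a,L))\le 2a/L$ for every $L>0$.

Now let $a\le L$ and $\epsilon(L)=\mathsf E[\xi_1^2;|\xi_1|>L]$. On $\{|S_\tau|>2L\}$ we have $|\xi_\tau|>L$ and $|S_\tau|\le2|\xi_\tau|$. Hence
$$\mathsf E[S_\tau^2;|S_\tau|>2L]\le4\epsilon(L)\,\mathsf E\tau .$$
Together with (4), this yields $\sigma^2\mathsf E\tau=\mathsf ES_\tau^2\le8aL+4\epsilon(L)\mathsf E\tau$. Since $\epsilon(L)\to0$, we obtain $\mathsf E\tau\le CaL$ once $a_0$ is large.

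With $\pi=\mathsf P(E(a,L))$, it follows that
$$a(1-\pi)\le\mathsf E[S_\tau;E(a,L)]\le2L\pi+2C\epsilon(L)a .$$
For $a_0$ large the last term is at most $a/4$, and so $\pi\ge a/(4L)$.

Finally, from a point $s>0$, the probability of entering $[L',\infty)$ before $(-\infty,-a']$ is at most $4(a'+s)/L'$. This follows from the upper bound just proved if $s\le L'/2$, and it is trivial otherwise. Apply it at $s=S_\tau$ on $E(a,L)$ and use (4) to get (3). ∎

### 3.2. The main estimate

In this section $L_k=2^k$ and $N_k=\lfloor e^{L_k}\rfloor$. The $d$ environments give $2d$ independent walks $S^{(j),\pm}$, which we call the potentials. Constants $C_\omega$ may depend on the environments.

**Proposition 4.** Let $(a_k)$ be a deterministic nonnegative sequence and put $r_k=a_k/L_k$.

(i) Suppose $a_k\to\infty$ and $\sum r_k^{2d}<\infty$. Then almost surely, for all large $k$ and all $n\ge e^{L_{k+2}}$,
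$$\min_jp_n^{(j)}\le C_\omega e^{-a_k}.$$

(ii) Suppose $r_k\le1/20$ and $\sum r_k^{2d}=\infty$. Put $m_k=\lceil e^{10a_k}\rceil$. Then almost surely there is an infinite set of indices $k$ along which $a_k\to\infty$ and, for every $j$,
$$p^{(j)}_{N_k}\ge e^{-2a_k},\qquad p^{(j)}_{m_k}\big/p^{(j)}_{N_k}\to1 .$$

*Proof.* (i) For large $k$, (2) shows that all $2d$ potentials satisfy $E(a_k,L_k)$ with probability at most $(2r_k)^{2d}$. It also shows that one of the exit times exceeds $L_k^4$ with probability $O(L_k^{-2})$.

By Borel–Cantelli, for all large $k$ some potential leaves $(-a_k,L_k)$ at the bottom, at a time $\tau\le L_k^4$. By reflection, suppose it is $S^{(j),+}$. In environment $j$,
$$M(0,\tau+1)\ge\omega_0^{(j)}e^{a_k},\qquad R(0,\tau+1)\le C_\omega L_k^4e^{L_k}.$$
Since $n\ge e^{4L_k}$ and $a_k\le L_k$ eventually, Lemma 1(a) gives the claim.

(ii) Discard the indices with $a_k<\sqrt{L_k}$, and finitely many more. The series still diverges. We use a variant of the valleys of [GKP].

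For a potential $S$, let $\eta$ and $\tau$ be its first entrance times into $[2a_k,\infty)$ and $[2L_k,\infty)$. Call $S$ *$k$-good* if
$$S>-a_k\text{ on }[0,\eta],\qquad S>a_k\text{ on }[\eta,\tau],\qquad\tau\le L_k^4 .$$
The first two conditions hold if $E(a_k,2a_k)$ occurs and the increments after $\eta$ satisfy $E(a_k,2L_k)$. They imply that $E(a_k,2L_k)$ occurs for $S$ and that $\tau=\tau(a_k,2L_k)$. By (2),
$$\mathsf P(S\text{ is }k\text{-good})\ge\frac18\cdot\frac{r_k}8-\frac{Ca_k}{L_k^3}\ge cr_k .$$

Let $G_k$ be the event that all $2d$ potentials are $k$-good. By independence and (3),
$$\mathsf P(G_k)\ge cr_k^{2d},\qquad\mathsf P(G_i\cap G_k)\le Cr_i^{2d}\big(r_k^{2d}+2^{i-k}\big)\quad(i<k).$$
So $\mathsf P(G_k\text{ i.o.})>0$ by (KS).

A finite permutation of the i.i.d. $\mathbb R^{2d}$-valued increments changes only an initial segment of each potential. For large $k$, the old and new segments both lie in $(-a_k,a_k)$, so $G_k$ is unaffected. By the Hewitt–Savage law, $\mathsf P(G_k\text{ i.o.})=1$.

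Now let $k\to\infty$ along indices for which $G_k$ occurs, and fix one environment. Write $\eta^\pm,\tau^\pm$ for the times associated with its two potentials, and put $M=M(-\eta^-,\eta^+)$. Then
$$1\le M\le L_k^4e^{a_k},\qquad R(-\eta^-,\eta^+)\le C_\omega L_k^4e^{2a_k}.$$
Since $a_k\ge\sqrt{L_k}$, Lemma 1(a) gives $p_{m_k}\le(1+o(1))/M$.

For $x=-\tau^--1$ and $y=\tau^++1$ we have
$$M(x,y)\le M+(L_k^4+1)e^{-a_k}=M+o(1),\qquad c_x+c_{y-1}\le e^{-2L_k}.$$
Lemma 1(b) with $x'=y'=0$ gives $p_{N_k}\ge(1-o(1))/M$, which is eventually at least $e^{-2a_k}$. Finally $m_k\le N_k$, so $p_{m_k}\ge p_{N_k}$ and the ratio tends to $1$. ∎

### 3.3. Proof of Theorem 1

Put $u_n=\prod_j(p_n^{(j)})^{\alpha_j}$, which is nonincreasing, and $b_k=\log^+W(e^{L_k})$.

Suppose $J_d(\log^+W)<\infty$. Then $\sum(b_k/L_k)^{2d}<\infty$. Let $\alpha_*=\min_j\alpha_j$ and apply Proposition 4(i) with $a_k=(b_{k+3}+k)/\alpha_*$. For large $k$,
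$$\sum_{e^{L_{k+2}}<n\le e^{L_{k+3}}}w_nu_n\le C_\omega e^{b_{k+3}-\alpha_*a_k}=C_\omega e^{-k}.$$
So the series converges.

Suppose $J_d(\log^+W)=\infty$. Let $\alpha=\sum_j\alpha_j$ and apply Proposition 4(ii) with
$$a_k=\frac{\min(b_k,L_k)}{20+4\alpha}.$$
Then $(10+2\alpha)a_k\le b_k/2$. Along the resulting subsequence, $b_k\to\infty$ and $W(N_k)=e^{b_k}$. Therefore
$$\frac{W(N_k)\,u_{N_k}}{m_k}\ge\frac12e^{b_k/2}\to\infty,\qquad\frac{u_{m_k}}{u_{N_k}}\to1. \tag{5}$$
In particular, $\sum_{n\le N_k}w_nu_n\ge W(N_k)u_{N_k}\to\infty$. ∎

### 3.4. Proof of Theorem 2

Let $\alpha_j$ be the number of walkers in environment $j$, and let $w=\mathbf 1_\Lambda$. Then $u_n$ is the quenched probability of a joint return at time $2n$. The convergent case follows from Theorem 1 and Borel–Cantelli.

In the divergent case, fix environments for which (5) holds along a subsequence, and fix $n_0$. Let $\Lambda_k=\Lambda\cap(n_0,N_k]$ and $v_k=|\Lambda_k|\ge W(N_k)-n_0$. Let $H_k$ be the event that a joint return occurs at time $2n$ for some $n\in\Lambda_k$.

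The expected number of such $n$ is at least $v_ku_{N_k}$. To bound it from above, apply the Markov property at the first such $n$. The differences $n'-n$, for $n'\in\Lambda_k$ with $n'\ge n$, are at most $v_k$ distinct nonnegative integers. Since $u$ is nonincreasing,
$$v_ku_{N_k}\le P_\omega(H_k)\sum_{i=0}^{v_k-1}u_i\le P_\omega(H_k)\,(m_k+v_ku_{m_k}).$$
By (5), $P_\omega(H_k)\to1$ along the subsequence. So, with quenched probability one, a joint return occurs at time $2n$ for some $n\in\Lambda$ with $n>n_0$. This holds for every $n_0$. ∎

### 3.5. Proof of Theorem 3(a)

If $J_d(\varphi)<\infty$, apply Proposition 4(i) with $a_k=\varphi(e^{L_{k+3}})+k$. For large $k$ and $e^{L_{k+2}}\le n\le e^{L_{k+3}}$, it gives $\min_jp_n^{(j)}<e^{-\varphi(n)}$.

If $J_d(\varphi)=\infty$, apply Proposition 4(ii) with $a_k=\min\{\varphi(e^{L_{k-1}}),L_k\}/20$, and note that $2a_k\le\varphi(N_k)$. ∎

## 4. Proof of Theorem 3(b)

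### 4.1. Two Brownian functionals

For a continuous function $f$, define the depth of its deepest valley in $[u,v]$ by
$$\Delta(f;u,v)=\max_{u\le s\le v}\Big(\min\big\{\max_{[u,s]}f,\ \max_{[s,v]}f\big\}-f(s)\Big).$$
This is nondecreasing in the interval and continuous in its endpoints.

For $f$ on $[0,\infty)$ with $f(0)=0$, let $\overline f$ and $\underline f$ be its running maximum and minimum. For $L>0$, let $T_L^\uparrow$, $T_L^\downarrow$ and $T_L^\vee$ be the first times $t$ at which $(f-\underline f)(t)$, $(\overline f-f)(t)$ and $\Delta(f;0,t)$, respectively, equal $L$. Note that $T_L^\uparrow\le T_L^\vee$. Put
$$D_L(f)=-\underline f(T_L^\uparrow),\qquad Q_L(f)=\max_{t\le T_L^\vee}\big(2\overline f(t)-f(t)\big).$$

**Lemma 5.** Let $f$ be a Brownian motion with variance $\sigma^2$. Then $\mathsf ET_L^\vee=2L^2/\sigma^2$, and
$$\mathsf P(D_L\ge zL)=e^{-z}\quad(z\ge0),\qquad\mathsf P(Q_L\ge zL)=ze^{1-z}\quad(z\ge1).$$

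*Proof.* By Lévy's theorem, $f-\underline f$ is a reflected Brownian motion with local time $-\underline f$. It follows classically that $\mathsf ET_L^\uparrow=L^2/\sigma^2$ and that $D_L$ is exponential with mean $L$ [RY, Ch. VI]. By symmetry, the same holds for $T_L^\downarrow$ and $H=\overline f(T_L^\downarrow)$.

Let $f'=f(T_L^\downarrow+\cdot)-f(T_L^\downarrow)$. A valley of depth $L$ is a fall of size $L$ followed by a rise of size $L$. Hence $T_L^\vee=T_L^\downarrow+T_L^\uparrow(f')$.

On $[0,T_L^\downarrow]$ we have $2\overline f-f\le H+L$. On $[T_L^\downarrow,T_L^\vee]$ the running maximum stays equal to $H$, and the minimum of $f$ is $H-L-D_L(f')$. Thus
$$Q_L(f)=H+L+D_L(f'). \tag{6}$$
So $Q_L/L-1$ is a sum of two independent standard exponential variables. ∎

### 4.2. Two-sided bounds on $p_n$

We use the strong approximation of Komlós–Major–Tusnády and Major [KMT, M]. Since $\mathsf E|\log\rho_0|^q<\infty$ with $q>2$, on a suitable probability space there are independent Brownian motions $B^\pm$ of variance $\sigma^2$ such that
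$$S_i^\pm-B^\pm(i)=o(i^{1/q})\quad\text{a.s.}$$
Put $B(\pm s)=B^\pm(s)$ for $s\ge0$. Fix $\kappa\in(2,q)$ and let $\theta=\kappa/q<1$.

Almost surely, the oscillation of $B$ on unit intervals within $[-t,t]$ is $O(\sqrt{\log t})$. Consequently, uniformly over integers in $[-L^\kappa-2,L^\kappa+2]$, as $L\to\infty$,
$$\begin{aligned}
\log c_i&=-B(i)+O(L^\theta), &\log\mu(i)&=-B(i)+O(L^\theta),\\
\log R(x,y)&=\max_{[x,y]}B+O(L^\theta),\quad&\log M(x,y)&=-\min_{[x,y]}B+O(L^\theta).
\end{aligned} \tag{7}$$
The implied constants may be random. The quantity $R_1R_2/(R_1+R_2)$ is within a factor 2 of $\min(R_1,R_2)$. So Lemma 2(a) gives, for $x<0<y$ in the same range,
$$-\log\lambda(x,y)=\Delta(B;x,y)+O(L^\theta). \tag{8}$$
Moving $i$, $x$ or $y$ by a bounded amount changes the right sides of (7) and (8) by $O(L^\theta)$. We use this when rounding real numbers to integers.

Write $D_L^\pm=D_L(B^\pm)$ and $Q_L^\pm=Q_L(B^\pm)$. The following exponent is modelled on the functional of Comets and Popov [CP]:
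$$Z_L=\min\big\{\max(D_L^+,D_L^-),\ Q_L^+,\ Q_L^-\big\}.$$
If $Z_L\ge zL$, then either $D_L^-$ and $Q_L^+$ are both at least $zL$, or $D_L^+$ and $Q_L^-$ are. By independence and Lemma 5,
$$\mathsf P(Z_L\ge zL)\le2e\,ze^{-2z}\qquad(z\ge1). \tag{9}$$

**Lemma 6.** Almost surely there is $C_\omega$ with the following property. If $L$ is large, $T_L^\vee(B^\pm)\le L^\kappa$ for both signs, and $\log n\le L-C_\omega L^\theta$, then
$$-\log p_n\le Z_L+C_\omega L^\theta .$$

*Proof.* Apply Lemma 1(b) with $y=\lfloor T_L^\uparrow(B^+)\rfloor+1$, and with $y'$ the integer part of a minimum point of $B^+$ on $[0,T_L^\uparrow(B^+)]$. Choose $x,x'$ symmetrically. By (7), both $c_x/\mu(x')$ and $c_{y-1}/\mu(y')$ equal $e^{-L+O(L^\theta)}$. For $C_\omega$ large enough we get $p_n\ge1/(2M(x,y))$, and hence
$$-\log p_n\le\max(D_L^+,D_L^-)+O(L^\theta).$$

Next apply Lemma 2(b) with $x=-1$ and $y=\lfloor T_L^\vee(B^+)\rfloor+1$. By (8), $\lambda=e^{-L+O(L^\theta)}$, so $(1-\lambda)^{2n}\ge1/2$ for $C_\omega$ large enough. For $0\le i<y$ we have $h(i)=R(-1,0)/R(-1,i)$. Thus
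$$\log\big(\mu(i)h(i)^{-2}\big)=2\overline{B^+}(i)-B^+(i)+O(L^\theta)\le Q_L^++O(L^\theta).$$
There are at most $L^\kappa+1$ terms, so $-\log p_n\le Q_L^++O(L^\theta)$. Reflection gives the same bound with $Q_L^-$. ∎

Call a pair $(\ell,A)$ of positive numbers *$K$-favourable* if there are $a,b\in[0,\ell^\kappa]$ such that
$$\begin{gathered}
B(-a)\le-A+K,\qquad 2\max_{[0,b]}B-B(b)\ge A-K,\\
\max_{[-a,0]}B\le\ell/2+K,\qquad\Delta(B;-a,b)\le\ell+K.
\end{gathered} \tag{10}$$

**Lemma 7.** Almost surely, for every $K\geq 0$ there is $C_{\omega,K}$ with the following property. If $\ell$ is large and $(\ell,A)$ is $K$-favourable, then for all $n\geq 1$,
$$\sqrt{p_n}\le\exp\big(-ne^{-\ell-C_{\omega,K}\ell^\theta}\big)+\exp\big(\tfrac12(\ell-A)+C_{\omega,K}\ell^\theta\big).$$

*Proof.* Take $x=-\lfloor a\rfloor-1$ and $y=\lfloor b\rfloor+1$ in Lemma 2(c). By (7), (8) and (10),
$$\lambda\ge e^{-\ell-O(\ell^\theta)},\qquad\mu(x)^{-1/2}\le e^{-A/2+O(\ell^\theta)},$$
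and
$$\frac{R(x,0)}{R(0,y)}\mu(y)^{-1/2}\le\exp\Big(\frac\ell2-\max_{[0,b]}B+\frac{B(b)}2+O(\ell^\theta)\Big)\le e^{(\ell-A)/2+O(\ell^\theta)}.\qquad∎$$

### 4.3. Discretization

It suffices to treat functions with $\psi(t)\le\log_2t$ for $t\ge e^e$. Indeed, $z^2e^{-2z}$ decreases on $[1,\infty)$ and $I(\log_2)<\infty$. So $I(\psi)$ and $I(\min(\psi,\log_2))$ are finite together. Moreover, the special case $\psi=\log_2$ shows that $p_n>n^{-\log_2n}$ eventually. Hence the events in Theorem 3(b) for $\psi$ and for $\min(\psi,\log_2)$ agree almost surely.

Put $z(s)=\psi(\exp(e^s))$, so that $1\le z(s)\le s$ for $s\ge1$. Define
$$s_1=1,\qquad z_k=z(s_k),\qquad s_{k+1}=s_k+1/z_k,$$
and, redefining $L_k$ for the rest of the paper,
$$L_k=e^{s_k},\qquad\ell_k=L_ke^{-1/z_k},\qquad\pi_k=z_ke^{-2z_k}.$$
By monotonicity,
$$\pi_{k+1}\le\int_{s_k}^{s_{k+1}}z(s)^2e^{-2z(s)}\,ds\le\pi_k .$$
Also $s_{k+1}^2\ge s_k^2+2$, so $s_k\ge\sqrt k$. It follows that
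$$I(\psi)<\infty\iff\sum_k\pi_k<\infty .$$

By Lemma 5 and Markov's inequality, $\mathsf P(T_L^\vee>L^\kappa)\le CL^{2-\kappa}$. Since $s_k\ge\sqrt k$, Borel–Cantelli shows that almost surely, for all large $k$,
$$T^\vee_{L_k}(B^\pm)\le L_k^\kappa,\qquad T^\vee_{\ell_k}(B^\pm)\le\ell_k^\kappa. \tag{11}$$

### 4.4. The convergent case

Suppose $\sum\pi_k<\infty$, so that $z_k\to\infty$. By (9) and Borel–Cantelli, almost surely $Z_{L_{k+2}}\le(z_k-3)L_{k+2}$ for all large $k$.

Let $L_k\le\log n\le L_{k+1}$. We have
$$L_{k+2}-L_{k+1}\ge\frac{L_{k+1}}{z_{k+1}}\ge\frac{L_{k+1}}{\log L_{k+1}},\qquad L_{k+2}\le eL_{k+1}.$$
In view of (11), Lemma 6 therefore applies with $L=L_{k+2}$ for large $k$. It gives
$$-\log p_n\le(z_k-2)L_{k+2}\le(z_k-2)e^{2/z_k}L_k<z_kL_k\le\psi(n)\log n .$$
Thus $p_n>n^{-\psi(n)}$ for all large $n$.

### 4.5. The divergent case

Suppose $\sum\pi_k=\infty$. Put $A_k=(z_k+4)\ell_k$, which increases with $k$. Define $F_k=F_k^+\cap F_k^-$, where
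$$F_k^+=\big\{B^+\text{ hits }\ell_k\text{ before }T^\downarrow_{\ell_k/2}(B^+),\quad Q^+_{\ell_k}\ge A_k\big\},$$
$$F_k^-=\big\{B^-\text{ hits }-\ell_k\text{ before }T^\uparrow_{\ell_k/2}(B^-),\quad D^-_{\ell_k}\ge A_k\big\}.$$

Let $\zeta_k^+$ be the first time at which $2\overline{B^+}-B^+=A_k$, and let $\zeta_k^-$ be the first time at which $B^-=-A_k$. The second conditions in $F_k^+$ and $F_k^-$ say that
$$\zeta_k^+\le T^\vee_{\ell_k}(B^+),\qquad\zeta_k^-\le T^\uparrow_{\ell_k}(B^-). \tag{12}$$
Since $A_k\ge5\ell_k$, the first conditions are decided before the times $\zeta_k^\pm$. So $F_k^\pm$ is determined by $B^\pm$ up to the stopping time $\zeta_k^\pm$.

**Step 1: first moments.** The first condition in each of $F_k^\pm$ has probability $e^{-2}$, by Lemma 5 and symmetry. On these conditions, restart $B^\pm$ at its hitting time of $\pm\ell_k$, where it is at a running extremum. By (6), $Q^+_{\ell_k}$ equals $\ell_k$ plus the same functional of the restarted motion. The same is true of $D^-_{\ell_k}$ by its definition. Lemma 5 gives
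$$\mathsf P(F_k)=e^{-4}\cdot(z_k+3)e^{-z_k-2}\cdot e^{-z_k-3}\ge e^{-9}\pi_k .$$

**Step 2: second moments.** Let $i<k$ and $v=(A_k-A_i)/\ell_k$. Let $f^\pm=B^\pm(\zeta_i^\pm+\cdot)-B^\pm(\zeta_i^\pm)$. These are independent Brownian motions, independent of $F_i$.

For all $t\ge0$ we have $\overline{B^+}(\zeta_i^++t)\le\overline{B^+}(\zeta_i^+)+\overline{f^+}(t)$, and hence
$$\big(2\overline{B^+}-B^+\big)(\zeta_i^++t)\le A_i+\big(2\overline{f^+}-f^+\big)(t).$$
On $F_k^+$, (12) and the monotonicity of $\Delta$ give $T^\vee_{\ell_k}(f^+)\ge\zeta_k^+-\zeta_i^+$. Taking $t=\zeta_k^+-\zeta_i^+$ shows that $Q_{\ell_k}(f^+)\ge v\ell_k$. Similarly, on $F_k^-$ we have $T^\uparrow_{\ell_k}(f^-)\ge\zeta_k^--\zeta_i^-$, so $D_{\ell_k}(f^-)\ge v\ell_k$. By Lemma 5,
$$\mathsf P(F_i\cap F_k)\le e(1+v)e^{-2v}\,\mathsf P(F_i). \tag{13}$$

Put $\delta=s_k-s_i$. Since $(z_k)$ is nondecreasing, $\ell_i/\ell_k\le e^{-\delta}$ and $z_k\delta\ge k-i$. In particular,
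$$v\ge(z_k+4)(1-e^{-\delta}).$$
There are two cases.

* If $\delta\ge\log z_k$, then $v\ge z_k-1$. Hence $(1+v)e^{-2v}\le e^2\pi_k$.
* If $\delta<\log z_k$, then $z_k^2\ge z_k\delta\ge k-i$. Hence $v\ge\frac12\min(z_k,z_k\delta)\ge\frac12\sqrt{k-i}$.

With (13) and Step 1, this gives
$$\mathsf P(F_i\cap F_k)\le C\,\mathsf P(F_i)\big(\mathsf P(F_k)+e^{-\sqrt{k-i}/2}\big).$$
By (KS), $\mathsf P(F_k\text{ i.o.})>0$.

**Step 3: $F_k$ and (11) make $(\ell_k,A_k)$ $0$-favourable.** Write $\ell=\ell_k$ and take $a=\zeta_k^-$, $b=\zeta_k^+$. By (11) and (12), $a,b\le\ell^\kappa$. The first two conditions of (10) hold by definition.

Until $B^-$ hits $-\ell$, it is at most $\ell/2$. From then until time $a$, it is at most $\underline{B^-}+\ell\le0$. This proves the third condition.

For the fourth, we bound the term indexed by $s$ in the definition of $\Delta(B;-a,b)$. Let $t_0$ be the hitting time of $\ell$ by $B^+$.

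* If $-a\le s\le0$, then $\max_{[-a,s]}B-B(s)\le\ell$, because $a\le T_\ell^\uparrow(B^-)$.
* If $0\le s\le t_0$, then $\max_{[-a,s]}B-B(s)\le\ell/2+\overline{B^+}(s)-B^+(s)\le\ell$.
* If $t_0\le s\le b$, then $\max_{[-a,s]}B=\max_{[0,s]}B$. The term is then at most $\Delta(B;0,b)$, which is at most $\ell$ by (12).

**Step 4: a zero–one law.** Let $\mathcal G$ be the event that, for some integer $K\ge0$, the pair $(\ell_k,A_k)$ is $K$-favourable for infinitely many $k$. Steps 2 and 3 give $\mathsf P(\mathcal G)>0$.

Adding a bounded continuous function to $B$ only changes the required value of $K$. So, for every $t$, the event $\mathcal G$ depends only on the increments of $B^\pm$ after time $t$. By Kolmogorov's zero–one law, $\mathsf P(\mathcal G)=1$.

**Step 5: conclusion.** On $\mathcal G$, take a large $k$ for which $(\ell_k,A_k)$ is $K$-favourable, and let $n=\lfloor e^{L_k}\rfloor$. We have $z_k\le s_k\le1+\log\ell_k$, and so
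$$L_k-\ell_k\ge\frac{\ell_k}{1+\log\ell_k},\qquad A_k\le(5+\log\ell_k)\,\ell_k .$$
Hence the first term in Lemma 7 is at most $e^{-A_k}$, and that lemma gives
$$p_n\le e^{-A_k+2\ell_k}=e^{-(z_k+2)\ell_k}.$$
Since $ze^{1/z}\le z+2$ for $z\ge1$,
$$(z_k+2)\ell_k\ge z_kL_k\ge\psi(n)\log n .$$
Thus almost surely $p_n\le n^{-\psi(n)}$ for infinitely many $n$. This completes the proof of Theorem 3(b). ∎
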